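\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.25cm]{geometry}

\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[subsection]{Definition}
\newtheorem{Remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}\newcommand{\fn}{\mathfrak n}
\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\fD}{\mathfrak D}
\newcommand{\CC}{\mathbb C}\newcommand{\bA}{\mathbb A}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}\newcommand{\sM}{\mathsf M}
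\newcommand{\eps}{\varepsilon}\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Kos}{Kos}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\title{Cubic Dirac operators for $U_q(\fg)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 16T20, 81R50}
\keywords{Quantum group, Dirac operator, Dirac cohomology, matrix factorisation}

\begin{document}

\begin{abstract}
For every complex simple Lie algebra $\fg$ and generic $q$ we construct a cubic Dirac operator $D_q$ in the $q$-deformed noncommutative Weil algebra of $\fg$. The element $D_q$ is $U_q(\fg)$-invariant, requires no completion, has central square, and becomes the classical cubic Dirac operator at $q=1$. For $\fsl_n$ we give a formula for $D_q$ valid for every $q$ which is not a root of unity. The case $n=2$ is the operator of Krutov and Pand\v zi\'c. We prove an analogue of Vogan's conjecture and determine the Dirac cohomology of finite-dimensional and Verma modules.
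\end{abstract}

\maketitle

\section{Introduction}

The usefulness of Dirac operators in representation theory, beginning with Parthasarathy's work on the discrete series~\cite{Pa}, rests on the fact that their squares are given by Casimir elements. This fact leads to the Dirac inequality and to Vogan's notion of Dirac cohomology. Huang and Pand\v zi\'c~\cite{HP} proved Vogan's conjecture that nonzero Dirac cohomology determines the infinitesimal character.

For a simple Lie algebra $\fg$, Alekseev and Meinrenken~\cite{AM} and Kostant~\cite{Ko2} introduced the cubic Dirac operator
\[
 \fD=\sum_a x_a\otimes x^a+\gamma\otimes1\ \in\ \Cl(\fg)\otimes U(\fg).
\]
Here $x_a$ and $x^a$ are dual bases of $\fg$, and $\gamma$ is an invariant cubic element. The operator $\fD$ is invariant and its square is central. It is natural to ask for an element with these properties over the Drinfeld--Jimbo algebra $U_q(\fg)$.

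Neshveyev and Tuset~\cite{NT} obtain Dirac operators for all simple $\fg$ by conjugating classical ones with a Drinfeld twist. These operators lie in a completion. Applied to $\fD$, the method gives an operator whose square has the classical Casimir eigenvalues, so it does not come from $U_q(\fg)$. For the classical types, Harju~\cite{Ha} considers invariant algebraic Dirac elements generalising that of Bibikov and Kulish~\cite{BK}, but gives no formula for their squares. Relative Dirac operators were studied for $U_q(\fsl_2)$ in~\cite{PS}, and for irreducible quantum flag manifolds in~\cite{KT,Mat}.

Krutov and Pand\v zi\'c~\cite{KP} answered the question for $\fg=\fsl_2$. They found an invariant deformation of $\fD$ and showed by direct calculation that its square is central. The calculation works only after the cubic term is multiplied by the quantum Casimir element, a step which is left unexplained there. As far as we know, no algebraic cubic Dirac operator with central square has been constructed in higher rank.

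We construct one for every simple $\fg$, with $q$ generic (Theorem~\ref{thm:main}). Its square acts on a module of highest weight $\lambda$ by
\[
 \frac{u(t)^2\,(\varphi(t),\varphi(t))}{(q-q^{-1})^2},\qquad t=q^{-2(\lambda+\rho)},
\]
where $\varphi$ is a Cayley map from the maximal torus to the Cartan subalgebra, and $u$ is a symmetric Laurent polynomial with $u(1)=1$. For $\fsl_n$ we obtain an explicit operator with $u=1$, for every $q$ which is not a root of unity (Theorem~\ref{thm:sln}). This contains the theorem of~\cite{KP} and accounts for the Casimir factor. Outside type $A$ the factor $u$ is not explicit, and we do not know whether it can be removed.

The method is to regard the Dirac operator as a matrix factorisation, a point of view used for Dirac families by Freed and Teleman~\cite{FT}. On the torus there is an obvious factorisation, namely Clifford multiplication by $\varphi(t)$. We let it act on singular vectors in a universal Verma module, resolve, and cancel the contractible part. What remains has the size of the spin module, by a form of Kn\"orrer periodicity~\cite{Kn} on the Grothendieck--Springer resolution. The link between universal Verma modules and this resolution is known for $U(\fg)$, see~\cite{GR}, and the lifting of a factorisation to a resolution is a variant of the higher homotopies of Shamash and Eisenbud~\cite{Ei}.

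Here is the plan. Notation and standard facts are collected in \S\ref{sec:pre}. In \S\ref{sec:weil} we define the $q$-deformed Clifford and Weil algebras and state the main theorem, whose proof is completed in \S\ref{sec:constr}. The case of $\fsl_n$ is treated in \S\ref{sec:sln}, and Dirac cohomology in \S\ref{sec:coh}. The appendix contains two homological lemmas.

\section{Preliminaries}\label{sec:pre}

Let $\fg$ be a complex simple Lie algebra of rank $r$ with $m$ positive roots, and let $\fb=\fh\oplus\fn$ be the positive Borel subalgebra. Let $G\supset B\supset T$ be the corresponding groups, with $G$ simply connected. We write $W$ for the Weyl group, $P$ for the weight lattice and $\rho$ for the half sum of positive roots. The invariant form is normalised so that short roots have square length $2$. We use it to identify $\fh$ with $\fh^*$, and we put $|x|^2=(x,x)$.

\subsection{The classical cubic Dirac operator}\label{ss:classical}
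The Clifford algebra $\Cl(\fg)$ has relations $xy+yx=2(x,y)$. Set $\alpha(x)=\frac14\sum_a[x,x_a]x^a$ and $\gamma=\frac13\sum_a\alpha(x_a)x^a$. The supercommutator of $\alpha(x)$ with $y\in\fg$ is the Lie bracket $[x,y]$. By~\cite{AM,Ko2}, the element $\fD^2$ lies in the centre of $1\otimes U(\fg)$, and
\begin{equation}\label{eq:cartan}
 \fD(x\otimes1)+(x\otimes1)\fD=2\bigl(\alpha(x)\otimes1+1\otimes x\bigr),\qquad x\in\fg.
\end{equation}
We use the following results of Kostant~\cite{Ko1}. Via $\alpha$, any finite-dimensional $\Cl(\fg)$-module is a multiple of the simple $\fg$-module of highest weight $\rho$, which is self-dual and has dimension $2^m$. The vectors killed by $\fn\subset\Cl(\fg)$ are highest weight vectors of weight $\rho$.

\subsection{Drinfeld--Jimbo quantum group $U_q(\fg)$}
Choose a positive integer $d$ with $d(P,P)\subset\mathbb Z$. Let $v$ be an indeterminate and put
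\[
 q=v^d,\qquad \hbar=q-1,\qquad \kappa=q^{-1}-q,\qquad \bA=\CC[v]_{(v-1)}.
\]
Then $\bA$ is a discrete valuation ring with uniformiser $\hbar$. A bar denotes reduction modulo $\hbar$.

Let $U=U_q(\fg)$ be the Hopf algebra over $\CC(v)$ with the usual generators $E_i$, $F_i$, $K_\mu$ $(\mu\in P)$, where $K_\mu$ is grouplike and
\[
 \Delta E_i=E_i\otimes K_{\alpha_i}+1\otimes E_i,\qquad
 \Delta F_i=F_i\otimes1+K_{-\alpha_i}\otimes F_i;
\]
see~\cite{KS}. The $\bA$-subalgebra $U_\bA$ generated by $E_i$, $F_i$, $K_\mu$ and $(K_\mu-1)/\hbar$ reduces to $U(\fg)$. For dominant $\lambda\in P$, let $V_\lambda=U_\bA v_\lambda$ be the standard $\bA$-form of the simple type~1 module. A \emph{lattice} is a finite direct sum of such modules. Tensor products and duals of lattices are lattices.

\subsection{The universal $R$-matrix}
We use the $R$-matrix
\[
 \cR=\Bigl(\sum_{\beta,j}F_{\beta,j}\otimes E_{\beta,j}\Bigr)q^{-H}.
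\]
Here $q^{-H}$ acts on a tensor product of vectors of weights $\mu,\nu$ by $q^{-(\mu,\nu)}$. The $E_{\beta,j}$ and $F_{\beta,j}$ are suitably dual bases of the weight spaces $U^+_\beta$ and $U^-_{-\beta}$, and they may be taken in $U_\bA$. For $\fsl_2$, the $R$-matrix of~\cite{KP} is $\cR_{21}^{-1}$.

Let $\sigma_{V,M}$ be the braiding defined by $\cR$. The monodromy $Q_{V,M}=\sigma_{M,V}\sigma_{V,M}$ is the action of $Q=\cR_{21}\cR$. For a lattice $V$ we may regard $Q$ as an element of $\End(V)\otimes U_\bA$, and
\begin{equation}\label{eq:Qlimit}
 Q\equiv1-2\hbar\sum_a x_a\otimes x^a\pmod{\hbar^2}.
\end{equation}
For $A\in\End(V\otimes M)$ put $\tr_V(A)=(\Tr\otimes\mathrm{id})((K_{-2\rho}\otimes1)A)$. This partial trace preserves $U$-linearity and is cyclic with respect to $\End_U(V)$. For $U$-linear $A$ it satisfies
\begin{equation}\label{eq:slide}
 \tr_V\bigl((\sigma_{V,V'}^{-1}\otimes1)(1_{V'}\otimes A)(\sigma_{V,V'}\otimes1)\bigr)=1_{V'}\otimes\tr_V(A).
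\end{equation}

\subsection{The reflection equation algebra}
For a matrix coefficient $f$ of a lattice put $J(f)=(f\otimes\mathrm{id})(Q)$, and let $\cO\subset U_\bA$ be the $\bA$-span of these elements. We need the following standard facts; see~\cite[\S7.4]{Maj} and~\cite{BS}. The map $J$ is injective, and $\cO$ is a subalgebra. It is stable under $\ad_x(y)=\sum x_{(1)}yS(x_{(2)})$, and for this action it is a direct sum of lattices. The map $J(f)\mapsto\bar f$ identifies $\bar\cO=\cO/\hbar\cO$ with the algebra $\CC[G]$, on which $G$ acts by conjugation. Note that $\bar\cO$ is not the image of $\cO$ in $U(\fg)$.

Let $I=\sum_iUE_i$. If $f(x)=\langle\xi,xw\rangle$ with $w$ of weight $\mu$, then the formula for $\cR$ gives
\begin{equation}\label{eq:JmodI}
 J(f)\equiv\sum_{\beta,j}f(E_{\beta,j})\,F_{\beta,j}K_{-2\mu}\pmod I.
\end{equation}
Put $t^\mu=q^{-2(\rho,\mu)}K_{-2\mu}$, and let $\bA[T]$ be the span of these elements. The invariants of $\cO$ form a central subalgebra $Z\subset U$, spanned by the elements $C_V=\tr_V(Q)$. By~\eqref{eq:JmodI},
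\[
 C_V\equiv\sum_\mu\dim V[\mu]\,t^\mu\pmod I.
\]
We use this to identify $Z$ with $\bA[T]^W$. Let $y(1)\in\bA$ be the value of $y\in\bA[T]$ at $t=1$. Let $L$ be the localisation of $Z$ at the maximal ideal $\{y\mid y(1)\in\hbar\bA\}$. A subscript $L$ denotes $-\otimes_ZL$.

Let $\sM$ be the image of $\cO$ in the universal Verma module $U/I$. By~\eqref{eq:JmodI} it is contained in a free $\bA$-module, and its component of adjoint weight zero is contained in $\bA[T]$.

\begin{Lemma}\label{lem:M}
The module $\sM$ is stable under $\ad E_i$, $\ad K_\mu$ and right multiplication by $\bA[T]$. We have $\bar\sM=\CC[B]$ as a module over $\CC[G]$, over $\CC[T]$, and over $\fb$ acting by conjugation.
\end{Lemma}
\begin{proof}
The left ideal $I$ is stable under $\ad E_i$ and $\ad K_\mu$. By~\eqref{eq:JmodI}, $J(f)\in I$ if and only if $f$ vanishes on the subalgebra generated by the $E_i$ and $K_\mu$. Hence the left ideal $\cO\cap I$ reduces to an ideal of functions vanishing on $B$. This ideal contains the functions $\langle\xi,gv_\lambda\rangle$ with $\langle\xi,v_\lambda\rangle=0$, which generate the ideal of $B$. Thus $\bar\sM=\CC[B]$.

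Let $f$ be a diagonal matrix coefficient of weight $\mu$ in a weight basis. Then $J(f)\equiv K_{-2\mu}$ modulo $I$, so right multiplication by $K_{-2\mu}$ is induced by right multiplication by $J(f)$ in $\cO$. Finally, $\bar f$ restricts to the character $\mu$ of $B$.
\end{proof}

\subsection{Invariant operators}\label{ss:C}
For lattices $V,V'$, let $\cC(V,V')$ be the set of elements of $\Hom(V,V')\otimes\cO$ which commute with $\Delta(x)$ for all $x\in U$. These are the morphisms of a $Z$-linear category $\cC$, and they give $U$-linear maps $V\otimes M\to V'\otimes M$ for every $U$-module $M$. Since $\cC(V,V')$ is the space of invariants in $V'\otimes\cO\otimes V^*$, its reduction is the space of equivariant regular maps $G\to\Hom(\bar V,\bar V')$.

The projection $\cO\to\sM\to\bA[T]$ onto weight zero gives a $Z$-linear map
\[
 \cC(V,V')\to\Hom(V,V')\otimes\bA[T].
\]
Modulo $\hbar$ this is restriction to $T$, which is injective because the conjugates of $T$ are dense in $G$. Both sides are free over $\bA$, so the map itself is injective. Hence $\cC(V,V')$ is a finitely generated torsion-free $Z$-module.

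For $a\in\cC(V_\rho,V_\rho)$ define $a^{\tp}\in\bA[T]$ by $a(v_\rho\otimes1)=v_\rho\otimes a^{\tp}$ in $V_\rho\otimes\sM$. The map $a\mapsto a^{\tp}$ is a homomorphism of $Z$-algebras.

\subsection{The Cayley map}\label{ss:cayley}
Fix a nontrivial irreducible representation $\pi$ of $G$, with weight multiplicities $n_\mu$, and write $\Tr(\pi(x)\pi(y))=k(x,y)$. Following~\cite{KM}, define $\varphi\colon G\to\fg$ by $k(\varphi(g),x)=\Tr(\pi(g)\pi(x))$. This map is equivariant, $\varphi(1)=0$, and its differential at $1$ is the identity. It sends $B$ to $\fb$, compatibly with the projections to $T$ and $\fh$. We set
\[
 \varphi(t)=k^{-1}\sum_\mu n_\mu\,t^\mu\,\mu\ \in\bA[T]\otimes\fh,\qquad z=|\varphi(t)|^2\in Z.
\]

Luna's fundamental lemma~\cite{Lu} concerns an equivariant map of smooth affine varieties which is \'etale at a fixed point of a reductive group. It says that, over a neighbourhood of this point in the quotient, the map is the base change of an \'etale map of the quotients. We apply it to $(G,\varphi)$ and to $(W,\varphi|_T)$. It shows that $\bar L$ is flat over $\CC[\fg]^G$, with the same completion at the origin, and that $\varphi$ gives the first two of the identifications
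\begin{equation}\label{eq:luna}
 \CC[G]\otimes\bar L=\CC[\fg]\otimes\bar L,\qquad
 \CC[T]\otimes\bar L=\CC[\fh]\otimes\bar L,\qquad
 \CC[B]\otimes\bar L=\CC[\fb]\otimes\bar L.
\end{equation}
Here and below, tensor products with $\bar L$ are taken over $\CC[G]^G$ or $\CC[\fg]^G$. For the third identification, note that the first gives a surjection $\CC[\fb]\otimes\bar L\to\CC[B]\otimes\bar L$. By the second, both rings are localisations of finitely generated domains of dimension $\dim B$. So the surjection is bijective.

Under~\eqref{eq:luna}, the identity of $G$ becomes the origin of $\fg$ and $\bar z$ becomes $|x|^2$.

\section{The $q$-deformed noncommutative Weil algebra and the cubic Dirac operator}\label{sec:weil}

We take Kostant's $\rho$-decomposition of $\Cl(\fg)$ as the model for the $q$-deformed Clifford algebra.

\begin{Definition}
The \emph{$q$-deformed Clifford algebra} and the \emph{$q$-deformed noncommutative Weil algebra} of $\fg$ are the superalgebras
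\[
 \Cl_q(\fg)=\End(V_\rho)\otimes\Cl(\fh),\qquad \cW_q(\fg)=\Cl_q(\fg)\otimes_\bA U,
\]
with parity coming from $\Cl(\fh)$. Let $\alpha_q\colon U_\bA\to\End(V_\rho)$ be the action map. An element of $\cW_q(\fg)$ is \emph{invariant} if it commutes with $(\alpha_q\otimes\mathrm{id})\Delta(x)$ for all $x\in U$. A \emph{spin module} is $S=V_\rho\otimes S_\fh$, where $S_\fh$ is a simple $\Cl(\fh)$-module.
\end{Definition}

Put $\cA=\cC(V_\rho,V_\rho)\otimes\Cl(\fh)$. This is an algebra of invariant elements of $\cW_q(\fg)$. An element $D\in\cA$ reduces to an equivariant function $\bar D\colon G\to\End(\bar V_\rho)\otimes\Cl(\fh)$.

\begin{Remark}\label{rem:braided}
For $\fsl_2$, the algebra $\Cl_q(\fg)$ and its inner $U$-action agree with those of~\cite[\S3]{KP}; see also~\cite{KP2}. The Weil algebra of~\cite{KP} is a braided tensor product, formed with $R=\cR_{21}^{-1}$ and acting on $M\otimes S$. Transporting this action to $S\otimes M$ by the braiding sends $x\otimes y$, for $x\in U$ and $y\in\Cl_q(\fg)$, to $R^{-1}(1\otimes x)R\,(y\otimes1)$. This is the unbraiding isomorphism of~\cite{FSW}. It identifies the braided product with $\cW_q(\fg)$ once all $K_\mu$, $\mu\in P$, are included.
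\end{Remark}

\begin{Theorem}\label{thm:main}
Let $\fg$ be a complex simple Lie algebra. There exist $u\in Z$ with $u(1)=1$ and an odd invariant element $D_q\in\Cl_q(\fg)\otimes U_\bA$ with the following properties.
\begin{enumerate}
\item The square of $D_q$ is central in $\cW_q(\fg)$. More precisely,
\[
 D_q^2=1\otimes\frac{u^2\,|\varphi(t)|^2}{(q-q^{-1})^2}.
\]
\item There is an isomorphism of superalgebras $\overline{\Cl_q(\fg)}\cong\Cl(\fg)$, carrying $\alpha_q$ to $\alpha$, under which $D_q$ reduces modulo $\hbar$ to $\fD$.
\end{enumerate}
\end{Theorem}

The element $D_q$ involves finitely many rational functions of $v$. It can therefore be specialised at all but finitely many complex values of $v$ which are not roots of unity. The theorem follows from two propositions, the first of which is proved in \S\ref{sec:constr}.

\begin{Proposition}\label{prop:exist}
There is an odd element $D\in\cA_L$ with $D^2=z$ and $\bar D(1)=0$.
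\end{Proposition}

\begin{Proposition}\label{prop:limit}
Let $D\in\cA$ be odd, with $\bar D(1)=0$ and $D^2=u^2z$, where $u\in Z$ and $u(1)=1$. Then the differential $\psi$ of $\bar D$ at $1$ extends to an isomorphism $\Cl(\fg)\to\overline{\Cl_q(\fg)}$ carrying $\alpha$ to $\alpha_q$. The element $D/\kappa$ lies in $\Cl_q(\fg)\otimes U_\bA$ and reduces to $\fD$.
\end{Proposition}
\begin{proof}
The quadratic term of $\bar D^2=\bar u^2\bar z$ gives $\psi(x)^2=|x|^2$. So $\psi$ extends to a homomorphism of superalgebras. It is bijective, because $\Cl(\fg)$ has no nontrivial graded ideals and both sides have dimension $2^{2m+r}$. By equivariance, $\psi(\alpha(x))$ and the action of $x$ on $\bar V_\rho$ differ by an even central element, that is, by a scalar. This scalar is zero since $\fg=[\fg,\fg]$.

Write $D=\sum_jA_j\otimes J(f_j)$. By~\eqref{eq:Qlimit},
\[
 D\equiv\sum_jf_j(1)A_j\otimes1-2\hbar\sum_a\psi(x_a)\otimes x^a\pmod{\hbar^2}.
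\]
The first sum is divisible by $\hbar$ because $\bar D(1)=0$. Also $\kappa\equiv-2\hbar$ modulo $\hbar^2$. Hence $D/\kappa$ is integral and reduces to $\fD+\eta\otimes1$ for some odd invariant $\eta\in\Cl(\fg)$. The square of this element lies in $1\otimes U(\fg)$, and so does $\fD^2$. Therefore
\[
 \sum_a(x_a\eta+\eta x_a)\otimes x^a+(\gamma\eta+\eta\gamma+\eta^2)\otimes1\ \in\ 1\otimes U(\fg).
\]
Thus every contraction of $\eta$ is a scalar, which means that $\eta\in\fg$. Being invariant, $\eta$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $D$ from Proposition~\ref{prop:exist}. Choose $u\in Z$ such that $u(1)$ is a unit and $uD\in\cA$, and rescale it so that $u(1)=1$. Since $\cA$ is torsion-free over $Z$, the equality $(uD)^2=u^2z$ holds in $\cA$. Put $D_q=uD/\kappa$ and apply Proposition~\ref{prop:limit}.
\end{proof}

\section{Construction of the Dirac operator}\label{sec:constr}

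\subsection{The Grothendieck--Springer resolution}\label{ss:GS}
Let $\Ind=\Ind_B^G$, so that $\Ind(\CC_{-\rho})=\bar V_\rho^*$. Put
\[
 N=\Ind(\CC[\fb]\otimes\CC_{-\rho}).
\]
This is the space of sections of a line bundle on $G\times_B\fb$. It is a graded equivariant module over $\CC[\fg]\otimes\CC[\fh]$.

Broer~\cite[Theorem~2.4 and Proposition~2.6]{Br} proved that, for dominant $\lambda$, the module $\CC[\fn]\otimes\CC_{-\lambda}$ has no higher derived induction, and that $\Ind(\CC[\fn]\otimes\CC_{-\lambda})$ is generated over $\CC[\fg]$ by its part of degree zero. Filter $\CC[\fb]$ by the powers of the ideal generated by $\fh^*$. The filtration is finite in each degree, and its quotients are $S^i(\fh^*)\otimes\CC[\fn]$. It follows that
\begin{equation}\label{eq:broer}
 R^i\Ind(\CC[\fb]\otimes\CC_{-\rho})=0\quad(i>0),\qquad
 \CC[\fg]\otimes\CC[\fh]\otimes\bar V_\rho^*\twoheadrightarrow N.
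\end{equation}
In particular $N$ is finitely generated over $\CC[\fg]$, since $\CC[\fh]$ is finite over $\CC[\fg]^G$.

Let $x\in\CC[\fg]\otimes\fg$ and $x_\fh\in\CC[\fh]\otimes\fh$ be the tautological elements. By a \emph{factorisation} we mean a $\CC[\fg]$-supermodule $Y$ with an odd endomorphism $\delta$ such that $\delta^2=|x|^2$. An example is $\cE=N\otimes\Cl(\fh)$, with $\delta$ given by left multiplication by $x_\fh$. Write $\Gamma$ for the parity operator. For a factorisation $Y$ put
\[
 \Kos(Y)=Y\otimes\Lambda\fg,\qquad d=\delta\otimes1+\Gamma\otimes\omega(x),\qquad \omega(x)=\iota_x-x\wedge{}.
\]
Since $\omega(x)^2=-|x|^2$, we have $d^2=0$.

\begin{Lemma}\label{lem:knorrer}
The homology of $\Kos(\cE)$ has dimension $2^{m+r}$ and is killed by the augmentation ideal of $\CC[\fg]^G$.
\end{Lemma}
\begin{proof}
The operators $\sqrt{-1}\,\omega(y)$, $y\in\fg$, make $\Lambda\fg$ a $\Cl(\fg)$-module. Let $G$ act on it through $\alpha$. Then $\omega$ is equivariant, and the tensor identity gives
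\[
 \Kos(\cE)=\Ind(\mathcal K),\qquad \mathcal K=\CC[\fb]\otimes\CC_{-\rho}\otimes Y_0,\qquad Y_0=\Cl(\fh)\otimes\Lambda\fg.
\]
The differential of $\mathcal K$ is the linear function on $\fb$ given by $c(y)=y_\fh\otimes1+\Gamma\otimes\omega(y)$, where $y_\fh$ is the projection of $y$ to $\fh$.

The space $Y_0$ is a module over the Clifford algebra of $\fh\oplus\fg$ with the form $|h|^2-|y|^2$. The map $y\mapsto(y_\fh,y)$ embeds $\fb$ as an isotropic subspace of half the dimension. Hence $c$ makes $Y_0$ a free $\Lambda\fb$-module, of rank $2^{2m+2r}/2^{m+r}=2^{m+r}$. So $\mathcal K$ is a sum of Koszul complexes. Its homology is killed by $\fb^*$ and is represented by the constants in $\CC_{-\rho}\otimes Y_1$, where
\[
 Y_1=\{w\in Y_0\mid c(\fb)w=0\},\qquad\dim Y_1=2^{m+r}.
\]
The elements of $Y_1$ are killed by $\omega(\fn)$. By \S\ref{ss:classical}, $B$ acts on $Y_1$ by the character $\rho$. Thus $H(\mathcal K)$ is a trivial $B$-module.

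Both $\mathcal K$ and $H(\mathcal K)$ are $\Ind$-acyclic, the former by~\eqref{eq:broer}. Consider the sequences
\[
 0\to\ker d\to\mathcal K\to\im d\to0,\qquad 0\to\im d\to\ker d\to H(\mathcal K)\to0.
\]
For $i\geq1$ they show that $R^i\Ind(\im d)=R^{i+1}\Ind(\ker d)$, and that this module surjects onto $R^i\Ind(\ker d)$. All these modules vanish for $i>m$, hence for all $i\geq1$ by descending induction. So $\Ind$ preserves the exactness of both sequences, and $H(\Kos(\cE))=\Ind H(\mathcal K)=H(\mathcal K)$.
\end{proof}

\subsection{Singular vectors}
For a lattice $V$ put
\[
 \cN(V)=\{n\in V\otimes\sM\mid \Delta(E_i)n=0,\ \ \Delta(K_\mu)n=q^{(\rho,\mu)}nK_\mu\ \text{ for all }i,\mu\}.
\]
Left multiplication makes $\cN$ a functor from $\cC$ to right $\bA[T]$-modules. The algebra $Z$ acts through its embedding in $\bA[T]$. Note that $v_\rho\otimes1\in\cN(V_\rho)$.

We work with $L$-linear functors from $\cC_L$ to $L$-modules. By Yoneda's lemma, the functors $\cC_V=\cC(V,-)_L$ are projective, and $\Hom(\cC_V,\cC_{V'})=\cC(V',V)_L$.

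Put $O=\CC[\fg]\otimes\bar L$. By \S\ref{ss:C} and~\eqref{eq:luna}, an equivariant $O$-module $Y$ defines the functor $V\mapsto(\bar V\otimes Y)^G$. This assignment preserves and reflects exactness. The reduction of $\cC_V$ corresponds to $O\otimes\bar V^*$.

\begin{Lemma}\label{lem:flat}
Each $\cN(V)$ is finitely generated over $Z$. The reduction of $\cN_L$ corresponds to $N\otimes\bar L$, compatibly with the action of $\CC[T]\otimes\bar L=\CC[\fh]\otimes\bar L$.
\end{Lemma}
\begin{proof}
Let $E_i$ and $K_\mu$ act on $V\otimes\sM$ through the coproduct and the adjoint action on $\sM$. These actions are $n\mapsto\Delta(E_i)nK_{-\alpha_i}$ and $n\mapsto\Delta(K_\mu)nK_{-\mu}$. So $\cN(V)$ consists of the singular vectors of weight $\rho$ for them. The quotient of $V\otimes\sM$ by $\cN(V)$ has no $\hbar$-torsion. Lemma~\ref{lem:M} therefore gives an injection
\begin{equation}\label{eq:inj}
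 \cN(V)/\hbar\cN(V)\hookrightarrow(\bar V\otimes\CC[B]\otimes\CC_{-\rho})^B.
\end{equation}
The $B$-conjugates of $T$ are dense in $B$. As in \S\ref{ss:C}, it follows that $\cN(V)$ embeds in $V\otimes\bA[T]$, which is finite over $Z$.

After localisation, the target of~\eqref{eq:inj} becomes $(\bar V\otimes N)^G\otimes\bar L$, by~\eqref{eq:luna} and Frobenius reciprocity. The elements $a(v_\rho\otimes1)y$, with $a\in\cC(V_\rho,V)$ and $y\in\bA[T]$, lie in $\cN(V)$. By the surjection in~\eqref{eq:broer}, their reductions span this target over $\bar L$.
\end{proof}

\begin{Lemma}\label{lem:res}
There is a finite resolution $0\to P_s\to\dots\to P_0\xrightarrow{\eps}\cN_L\to0$ by functors of the form $\cC_V$, whose reduction is a resolution of $N\otimes\bar L$.
\end{Lemma}
\begin{proof}
Take the minimal graded free resolution of $N$ over $\CC[\fg]$. It is finite and can be chosen equivariant. Tensor it with $\bar L$. By Lemma~\ref{lem:flat} and Yoneda's lemma, its augmentation lifts to a map $P_0\to\cN_L$. This map is surjective by Nakayama's lemma, applied at each $V$. Since $\cN_L$ has no $\hbar$-torsion, the kernel reduces to the kernel of the reduced map. The kernel again has finitely generated values without $\hbar$-torsion, so the argument can be repeated. The last kernel reduces to zero, and hence is zero.
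\end{proof}

\subsection{Proof of Proposition~\ref{prop:exist}}
We use functors with values in right $\Cl(\fh)$-supermodules. All maps commute with the right action, without signs, and $\Pi$ denotes change of parity.

\emph{Step 1: a large factorisation.}
Define an odd endomorphism of $\cN_L\otimes\Cl(\fh)$ by
\[
 \delta(n\otimes y)=k^{-1}\sum_\mu n_\mu\,nt^\mu\otimes\mu y.
\]
The $t^\mu$ commute, so $\delta^2=z$. The reduction of this pair is $\cE\otimes\bar L$. Put $\cX=\bigoplus_i\Pi^i(P_i\otimes\Cl(\fh))$, with $P_i$ as in Lemma~\ref{lem:res}. By Lemma~\ref{lem:twist}, $\cX$ has an odd endomorphism
\[
 \cD=\partial+d_0+d_1+\dotsb,\qquad\cD^2=z,\qquad\eps\cD=\delta\eps,
\]
where $\partial$ is the differential of the resolution and $d_j$ raises the degree by $j$.

\emph{Step 2: its fibre.}
The reduction $\bar\cX$ is a free equivariant $O$-module and a factorisation. Let $\cX(1)$ be its fibre at the origin. It carries the operator $\cD(1)$, whose square is zero. Consider the chain maps
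\[
 \Kos(\cE\otimes\bar L)\longleftarrow\Kos(\bar\cX)\longrightarrow\cX(1).
\]
The left one is $\eps$. The right one is the projection to $\Lambda^0\fg$ followed by passage to the fibre.

Both cones are acyclic by Lemma~\ref{lem:acyclic}. For the left map, grade the cone by the degree in the resolution. The part of the differential of degree $-1$ is then the augmented resolution. For the right map, grade the cone by exterior degree. The part of degree $-1$ is then the augmented Koszul complex of $\iota_x$, which is exact because $\bar\cX$ is flat over $\CC[\fg]$. Lemma~\ref{lem:knorrer} and flat base change now show that the homology of $\cD(1)$ has dimension $2^{m+r}$.

\emph{Step 3: cancellation.}
Right $\Cl(\fh)$-supermodules with a commuting rational $G$-action form a semisimple category. In it we choose a decomposition
\[
 \cX(1)=H\oplus H'\oplus\cD(1)H',
\]
where $\cD(1)$ is zero on $H$ and injective on $H'$. Thus $\dim H=2^{m+r}$.

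Write $\cX=\bigoplus_\lambda\cC_{V_\lambda}\otimes Y_\lambda$, so that $\cX(1)=\bigoplus_\lambda\bar V_\lambda^*\otimes Y_\lambda$. The summands $H$ and $H'$ are given by submodules of the $Y_\lambda$. These submodules define subfunctors $\widetilde H$ and $\widetilde H'$ of $\cX$. Consider the even map
\[
 \Psi\colon\widetilde H\oplus\widetilde H'\oplus\Pi\widetilde H'\to\cX,\qquad(a,b,b')\mapsto a+b+\cD b'.
\]
It is invertible on the fibre. The determinant of $\bar\Psi$ is $G$-invariant, so it lies in the local ring $\bar L$ and is a unit there. Hence $\bar\Psi$ is invertible. So is $\Psi$, by Nakayama's lemma and the absence of $\hbar$-torsion.

Since $\cD^2=z$, the subfunctor $\widetilde H'\oplus\cD\widetilde H'$ is stable under $\cD$. The quotient is $\widetilde H$. It inherits an odd endomorphism $D'$ with $D'^2=z$ and $D'(1)=0$.

\emph{Step 4: identification of $H$.}
The linear term $\psi$ of $\bar D'$ at the origin is equivariant and satisfies $\psi(y)^2=|y|^2$. Consider the operators $\psi(y)$ for $y\in\fg$, the right multiplications by elements of $\fh$ composed with $\Gamma$, and $\Gamma$ itself. They make $H$ a module over a nondegenerate Clifford algebra on $2m+2r+1$ generators. This module is simple, since $\dim H=2^{m+r}$.

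The action of $y\in\fg$ on $H$ and the operator $\psi(\alpha(y))$ have the same commutators with these generators. They therefore differ by a scalar, which is zero because $\fg=[\fg,\fg]$. By \S\ref{ss:classical}, $H=\bar V_\rho^*\otimes Y$, where $Y$ is a right $\Cl(\fh)$-supermodule of dimension $2^r$. An operator $\psi(y)$ with $|y|^2\neq0$ is an isomorphism $H\cong\Pi H$ of right modules, so $Y\cong\Pi Y$. The simple $\Cl(\fh)$-supermodule is unique up to $\Pi$, and it follows that $Y\cong\Cl(\fh)$.

Thus $\widetilde H\cong\cC_{V_\rho}\otimes\Cl(\fh)$, and $D'\in\cC(V_\rho,V_\rho)_L^{\mathrm{op}}\otimes\Cl(\fh)$. The antiautomorphism of $\Cl(\fh)$ which fixes $\fh$ gives an anti-isomorphism of this algebra with $\cA_L$. The image $D$ of $D'$ has the required properties.\qed

\section{Cubic Dirac operator for $U_q(\fsl_n)$}\label{sec:sln}

In this section $\fg=\fsl_n$. We work either over $\CC(v)$, or over $\CC$ with $v$ any nonzero number which is not a root of unity. Let $V$ be the vector representation, with weight basis $e_i$ and weights $\eps_i$, so that $(\eps_i,\eps_j)=\delta_{ij}-1/n$. We take $\pi$ to be the vector representation. Then $\varphi(t)=\sum_it_i\eps_i$, where $t_i=t^{\eps_i}$.

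\subsection{The elements $\theta_i$}\label{ss:theta}
We have $V\otimes V_\rho=\bigoplus_{i=1}^nV_{\rho+\eps_i}$. Let $p_i$ be the corresponding projections. Put
\[
 Y=Q_{V,V_\rho},\qquad X=\cR_{21}Q_{13}\cR_{12}\in\End(V\otimes V_\rho)\otimes\cO,\qquad T_j=\tr_V(p_jX).
\]
The element $X$ acts on $V\otimes V_\rho\otimes M$ as $Q_{V,V_\rho\otimes M}$, so $T_j\in\cC(V_\rho,V_\rho)$. Traces of this kind are familiar from Sklyanin's transfer matrices~\cite{Sk}.

Let $a_{ij}$ be the coefficient of $e_i\otimes v_\rho$ in $p_j\sigma_{V_\rho,V}(v_\rho\otimes e_i)$. Using~\eqref{eq:JmodI} and the equality $\cR(e_i\otimes v_\rho)=q^{-(\rho,\eps_i)}e_i\otimes v_\rho$, we find
\[
 T_j^{\tp}=\sum_iq^{-(\rho,\eps_i)}a_{ij}\,t_i.
\]
For $j>i$ we have $a_{ij}=0$, since $\rho+\eps_i$ is not a weight of $V_{\rho+\eps_j}$.

We claim that $a_{ii}\neq0$. The vectors $v_\rho\otimes e_j$ generate $V_\rho\otimes V$ over $U^-$. By comparing weights, $v_\rho\otimes e_i$ must therefore project to a nonzero highest weight vector of the summand $V_{\rho+\eps_i}$. A nonzero singular vector of $V\otimes V_\rho$ has a nonzero component in $V\otimes v_\rho$, which proves the claim. The same argument applies at $q=1$, so $a_{ii}$ is a unit of $\bA$.

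We may thus define $\theta_1,\dots,\theta_n\in\cC(V_\rho,V_\rho)$ by the triangular system
\[
 T_j=\sum_{i\geq j}q^{-(\rho,\eps_i)}a_{ij}\,\theta_i.
\]
Then $\theta_i^{\tp}=t_i$.

\begin{Theorem}\label{thm:sln}
The elements $\theta_i$ commute with each other and satisfy
\[
 \sum_i\theta_i=C_V,\qquad\sum_{i<j}\theta_i\theta_j=C_{\Lambda^2V}.
\]
The odd invariant element
\[
 D_q=\frac1{q^{-1}-q}\sum_{i=1}^n\theta_i\otimes\eps_i,\qquad\eps_i\in\fh\subset\Cl(\fh),
\]
has the central square
\begin{equation}\label{eq:sln}
 D_q^2=\frac{(n-1)\,C_V^2-2n\,C_{\Lambda^2V}}{n\,(q-q^{-1})^2}.
\end{equation}
Over $\CC(v)$ it satisfies the conclusions of Theorem~\ref{thm:main} with $u=1$.
\end{Theorem}

\begin{proof}
It suffices to check identities on $V_\rho\otimes M$ for finite-dimensional $M$. On $V\otimes V\otimes V_\rho\otimes M$, let $\sigma=q^{-1/n}\sigma_{V,V}$ act on the first two factors. Its eigenvalues are $q^{-1}$ and $-q$, with projections $e_+$ and $e_-$, and $\sigma-\sigma^{-1}=\kappa$. Let $p_i$, $Y_1=Y$ and $X_1=X$ act using the second copy of $V$. Put $Y_2=\sigma Y_1\sigma$ and $X_2=\sigma X_1\sigma$.

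The operator $X_2$ is a multiple of $Q_{V,V\otimes V_\rho\otimes M}$, so it commutes with $X_1$ and with the $p_i$. Moreover,
\begin{equation}\label{eq:XX}
 X_1X_2=\sigma^2Q_{V\otimes V,\,V_\rho\otimes M},\qquad Y_1Y_2=\sigma^2Q_{V\otimes V,\,V_\rho}.
\end{equation}
For $h\in\mathcal H:=\End_U(V\otimes V\otimes V_\rho)$ put $\tau(h)=\tr_{V\otimes V}(hX_1X_2)$. Since $\sigma$ commutes with $X_1X_2$, we have $\tau(\sigma h)=\tau(h\sigma)$. By~\eqref{eq:slide} and the relation $X_1\sigma=\sigma^{-1}X_2$,
\begin{equation}\label{eq:TT}
 T_iT_j=\tr_{V\otimes V}(\sigma^{-1}p_iX_1\sigma p_jX_1)=\tau(\sigma^{-1}p_i\sigma^{-1}p_j).
\end{equation}

\emph{The algebra $\mathcal H$.}
The weight $\rho+\eps_i+\eps_j$ is dominant for all $i\neq j$, whereas $\rho+2\eps_i$ is dominant only for $i=1$. So $\mathcal H$ has one $1\times1$ block, on which $p_1=1$ and $e_-=0$, and one $2\times2$ block for each pair $i<j$. In the block of the pair $i<j$, choose the basis, indexed by $i$ and $j$, in which $p_i$ and $p_j$ are the diagonal matrix units.

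The monodromy acts on $V_\nu\subset V_\lambda\otimes V_\mu$ by $q^{(\lambda,\lambda+2\rho)+(\mu,\mu+2\rho)-(\nu,\nu+2\rho)}$. Hence $Y=\sum y_ip_i$ with $y_i/y_j=q^{4(i-j)}$, and in our block
\[
 Y_1=\mathrm{diag}(y_i,y_j),\qquad Y_2=\mathrm{diag}(y_j,y_i).
\]
Let $(s_{ab})$ be the matrix of $\sigma^{-1}$ in this block. The relation $(\sigma^{-1}+\kappa)Y_1=Y_2\sigma^{-1}$ gives
\[
 s_{ii}=\frac{\kappa y_i}{y_j-y_i},\qquad s_{jj}=\frac{\kappa y_j}{y_i-y_j}.
\]
The trace is $-\kappa$, so both eigenvalues of $\sigma^{-1}$ occur and the determinant is $-1$. Therefore
\[
 s_{ij}s_{ji}=\frac{(y_i-q^2y_j)(y_i-q^{-2}y_j)}{(y_i-y_j)^2}\neq0.
\]
We have $\tau(h)=\tau(e_+he_+)+\tau(e_-he_-)$, and $e_\pm$ have rank one in the block. Consequently, for $h$ in this block, $\tau(\sigma^{-1}h)$ depends only on the matrix traces $\Tr h$ and $\Tr(\sigma^{-1}h)$.

\emph{Commutativity.}
For $i\neq j$, the elements $p_i\sigma^{-1}p_j$ and $p_j\sigma^{-1}p_i$ lie in the same block. For both of them the two traces are $0$ and $s_{ij}s_{ji}$. By~\eqref{eq:TT}, $T_iT_j=T_jT_i$.

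\emph{The relations.}
By~\eqref{eq:slide}, $C_V=\tr_V(Y^{-1}X)$, so $C_V$ is a linear combination of the $\theta_i$. Applying $\tp$ shows that it is their sum.

Next put $h'=\sigma e_-(Y_1Y_2)^{-1}$. By~\eqref{eq:XX} and~\eqref{eq:slide}, $\tau(\sigma^{-1}h')=C_{\Lambda^2V}$. The element $h'$ vanishes in the $1\times1$ block. In the block of $i<j$ it has
\[
 \Tr h'=-\frac q{y_iy_j},\qquad\Tr(\sigma^{-1}h')=\frac1{y_iy_j}.
\]
We look for an element $h=\sum_{i,j}b_{ij}\,p_i\sigma^{-1}p_j$, with $b_{ij}=b_{ji}$, having the same properties. Take $b_{ii}=q\kappa^{-1}y_i^{-1}(y_1^{-1}-y_i^{-1})$. Then $b_{11}=0$, so $h$ vanishes in the $1\times1$ block. In the block of $i<j$,
\[
 \Tr h=\kappa\,\frac{b_{ii}y_i-b_{jj}y_j}{y_j-y_i}=-\frac q{y_iy_j},\qquad
 \Tr(\sigma^{-1}h)=b_{ii}s_{ii}^2+b_{jj}s_{jj}^2+2b_{ij}s_{ij}s_{ji}.
\]
Since $s_{ij}s_{ji}\neq0$, we can choose $b_{ij}$ so that the second trace equals $1/(y_iy_j)$. Then $\sum b_{ij}T_iT_j=C_{\Lambda^2V}$.

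Thus $C_{\Lambda^2V}$ is a quadratic form in the $\theta_i$. The monomials $t_it_j$, $i\leq j$, are linearly independent. Applying $\tp$ therefore shows that this form is $\sum_{i<j}\theta_i\theta_j$.

\emph{The square.}
Since the $\theta_i$ commute,
\[
 \kappa^2D_q^2=\sum_{i,j}(\eps_i,\eps_j)\theta_i\theta_j=\sum_i\theta_i^2-\frac1n\Bigl(\sum_i\theta_i\Bigr)^2.
\]
This gives~\eqref{eq:sln}, and shows that $D=\kappa D_q$ has square $z$. By Schur's lemma $\bar\theta_i(1)$ is a scalar, and it equals $t_i(1)=1$. Hence $\bar D(1)=\sum\eps_i=0$, and Proposition~\ref{prop:limit} applies.
\end{proof}

\begin{Remark}
Let $n=2$, and identify weights with integers. Then $C_{\Lambda^2V}=1$ and $C_V=\kappa^2C$, where $C$ is the Casimir element of~\cite{KP}. Formula~\eqref{eq:sln} becomes $D_q^2=\frac12(\kappa^2C^2-4\kappa^{-2})$. This is the formula of~\cite[\S4]{KP} divided by $(q^2+1)/(2qc)$, where $c$ is their normalisation constant.

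The operators themselves are proportional. On $V_1\otimes V_\lambda=V_{\lambda+1}\oplus V_{\lambda-1}$, the element $\theta_1$ acts by $t_1$ on the first summand and by $t_1$ or $t_2$ on the second. It must be $t_2$ for almost all $\lambda$, because the partial trace of $\theta_1$ lies in $\bA[T]^W$. So $D_q$ acts on the two summands by $\pm[\lambda+1]_q\,\eps_1$. Up to one constant, these are the eigenvalues found in~\cite[\S5]{KP}.

This explains the Casimir element in their cubic term. The Dirac operator is linear in the four entries of the $2\times2$ matrix $Q$. These entries span the sum of the adjoint module and the line through $C$.
\end{Remark}

\section{Dirac cohomology}\label{sec:coh}

Let $\fg$ be any simple Lie algebra. Let $D$ be any element as in Proposition~\ref{prop:exist}, and put $D_q=uD/\kappa$ as before. This includes the operator of Theorem~\ref{thm:sln} over $\CC(v)$. We begin with the algebraic form of Vogan's conjecture.

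\begin{Theorem}\label{thm:vogan}
The element $D^{\tp}$ vanishes at $t=1$. For every $y\in L$ there is an odd $a\in\cA_L$ such that
\[
 y-y(1)=Da+aD.
\]
\end{Theorem}
\begin{proof}
Let $\delta_0$ be the value of $D^{\tp}$ at $t=1$, and let $\delta_h$ be its derivative there in the direction $h\in\fh$. These are odd elements of $\bA\otimes\Cl(\fh)$, and $\bar\delta_0=0$. Differentiating $(D^{\tp})^2=|\varphi(t)|^2$ once and twice gives
\[
 \delta_0\delta_h+\delta_h\delta_0=0,\qquad\bar\delta_h^2=|h|^2.
\]
The second equality and Nakayama's lemma show that the $\delta_h$ generate $\bA\otimes\Cl(\fh)$. By the first, $\delta_0$ is supercentral. Being odd, it is zero.

The supercommutator with $D$ is a differential on $\cA_L$. By Proposition~\ref{prop:limit} and~\eqref{eq:luna}, the reduction of $\cA_L$ is $(\CC[\fg]\otimes\Cl(\fg))^G\otimes\bar L$. Its completion is $\prod_j(S^j\fg^*\otimes\Cl(\fg))^G$. There the differential is the Koszul differential $2\iota_x$, which raises $j$ by one, plus terms which raise $j$ by more. So the homology of the completion is $\CC\cdot1$. By faithful flatness the same holds for $\cA_L/\hbar\cA_L$.

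Now use the long exact sequence of multiplication by $\hbar$, together with Nakayama's lemma. The odd homology of $\cA_L$ is zero. The even homology is generated by $1$, has no $\hbar$-torsion, and reduces to $\CC$. Write it as $L/\mathfrak a$.

If $y=Da+aD$ lies in $\mathfrak a$, then applying $\tp$ and setting $t=1$ gives $y(1)=0$. Hence evaluation at $t=1$ induces a surjection $L/\mathfrak a\to\bA$. It is bijective modulo $\hbar$ and $\bA$ is torsion-free, so it is bijective by Nakayama's lemma. Thus $y-y(1)\in\mathfrak a$ for all $y\in L$.
\end{proof}

\subsection{$U_q(\fg)$-modules}
To allow arbitrary weights, we extend scalars to $\CC((\hbar))$ and put $q^s=(1+\hbar)^s$ for $s\in\CC$. For $\lambda\in\fh^*$, let $M_\lambda$ be the Verma module with highest weight vector $w_\lambda$. The algebra $Z$ acts on it by the character $\chi_\lambda$ given by $t^\mu\mapsto q^{-2(\lambda+\rho,\mu)}$. Since $\chi_\lambda(y)\equiv y(1)$ modulo $\hbar$, this character extends to $L$, and $\chi_\lambda(u)\neq0$.

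The \emph{Dirac cohomology} of a $U$-module $M$ is
\[
 H_D(M)=\ker D_q/(\ker D_q\cap\im D_q),
\]
where $D_q$ acts on $S\otimes M$.

\begin{Theorem}
Suppose that $Z$ acts on $M$ by $\chi_\lambda$ and that $H_D(M)\neq0$. Then $\lambda=-\rho$. In particular, $H_D(V_\lambda)=0$ for all dominant $\lambda\in P$, and $H_D(M_\lambda)=0$ for all $\lambda\neq-\rho$. Furthermore, $H_D(M_{-\rho})$ is the top weight space $v_\rho\otimes S_\fh\otimes w_{-\rho}$.
\end{Theorem}
\begin{proof}
The algebra $\cA_L$ acts on $S\otimes M$, and $D_q$ acts as a nonzero multiple of $D$. Its square is a scalar, which must be zero because $\ker D_q\neq0$. Every operator $Da+aD$ then acts on $H_D(M)$ by zero. Theorem~\ref{thm:vogan} gives $\chi_\lambda(y)=y(1)$ for all $y\in Z$. So the point $q^{-2(\lambda+\rho)}$ of the torus is $W$-conjugate to $1$, and $\lambda=-\rho$.

On $S\otimes M_{-\rho}$ the operator $D_q$ squares to zero and preserves weight spaces. On the weight space of weight zero, which is $v_\rho\otimes S_\fh\otimes w_{-\rho}$, it acts as a multiple of $D^{\tp}(1)=0$. Every other weight space has a $\CC[[\hbar]]$-form of finite rank, coming from $U_\bA w_{-\rho}$. On this form $D_q$ reduces to $\fD$. By~\eqref{eq:cartan} with $x\in\fh$, the operator $\fD$ has no homology in nonzero weights. By Nakayama's lemma, neither has $D_q$.
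\end{proof}

\appendix
\section{Two homological lemmas}

\begin{Lemma}\label{lem:acyclic}
Let $(K,\partial)$ be a bounded exact complex with $\partial$ of degree $-1$. Let $d=\partial+d'$, where $d'$ is a sum of operators of nonnegative degree, and suppose that $d^2=0$. Then $\ker d=\im d$.
\end{Lemma}
\begin{proof}
Let $dy=0$, and let $y_i$ be the lowest nonzero component of $y$. Then $\partial y_i=0$, so $y_i=\partial w$ with $w\in K_{i+1}$. The cycle $y-dw$ has components only in degrees greater than $i$. Repeating this step finitely many times gives zero.
\end{proof}

\begin{Lemma}\label{lem:twist}
Let $\eps\colon(P_\bullet,\partial)\to Y$ be a finite projective resolution in a $\mathbb Z/2$-graded $L$-linear abelian category, with $\partial$ odd and $\eps$ even. Let $\delta$ be an odd endomorphism of $Y$ with $\delta^2=z\in L$. Then there are odd operators $d_j$ of degree $j\geq0$ on $\bigoplus_iP_i$ such that $\cD=\partial+\sum_jd_j$ satisfies $\cD^2=z$ and $\eps\cD=\delta\eps$.
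\end{Lemma}
\begin{proof}
Lift $\delta$ to an odd operator $d_0$ which anticommutes with $\partial$. Suppose that $\cD_j=\partial+d_0+\dots+d_j$ has been constructed so that $\cD_j^2-z$ has no components of degree less than $j$. Let $c$ be its component of degree $j$. Since $\cD_j$ commutes with $\cD_j^2-z$, the operator $c$ commutes with $\partial$. If $j=0$, then also $\eps c=(\delta^2-z)\eps=0$.

By the comparison theorem for projective resolutions, $c=-(\partial d_{j+1}+d_{j+1}\partial)$ for some odd $d_{j+1}$ of degree $j+1$. This gives the next step. The process ends because the resolution is finite.
\end{proof}

\end{document}
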